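\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kh}{\overline{Kh}}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}

\title[A thin, non-QA knot]{A homologically thin, non-quasi-alternating knot, without gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene proved that a homologically thin link need not be quasi-alternating, by means of Donaldson's theorem and machine calculations. We give a short proof which uses neither. Our obstruction compares one grading on Khovanov homology with the number of generators of $H_1$ of the branched double-cover, and it follows from the skein sequence by a direct induction.
\end{abstract}

\maketitle

\section{Introduction.}

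Ozsv\'ath and Szab\'o enlarged the class of non-split alternating links by the following recursion \cite{os}.

\begin{defin}\label{def: qa}
A link is {\em quasi-alternating (QA)} if it can be obtained by finitely many applications of these two rules:
\begin{itemize}
\item the unknot is QA;
\item a link $L$ is QA if, at some crossing of some diagram, both of its resolutions $L_0, L_1$ are QA and $\det(L)=\det(L_0)+\det(L_1)$.
\end{itemize}
\end{defin}

Call a bigraded knot homology group {\em thin} if it is free over its coefficient ring and lies on a single diagonal. We write $i$ and $j$ for the homological and quantum gradings on Khovanov homology, so that the diagonals are the lines on which $j-2i$ is constant. If $L$ is QA, then:
\begin{enumerate}
\item its reduced Khovanov homology $\Kh(L)$ over $\Z$ is thin, lies on the diagonal $j=2i-\sigma(L)$, and has rank $\det(L)$ \cite[Theorem 1]{mo};
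\item its reduced odd Khovanov homology $\Kh'(L)$ over $\Z$ is thin \cite[Remark after Proposition 5.2]{ors}; and
\item its knot Floer homology $\HFK(L)$ over $\Z/2\Z$ is thin \cite[Theorem 2]{mo}.
\end{enumerate}

\begin{defin}
We call $L$ {\em homologically thin} when all three of the groups $\Kh(L)$, $\Kh'(L)$, and $\HFK(L)$ are thin.
\end{defin}

The aim of this note is to give an elementary proof that the converse fails.

\begin{thm}[Greene {\cite[Theorem 1.3]{greene}}]\label{thm: main}
Some homologically thin knot is not QA.
\end{thm}

Greene's example is $11n50$. He rules out a definite filling of its branched double-cover using Donaldson's theorem and a lattice embedding, and he quotes computer calculations for its thinness. Greene and Watson \cite{gw} found infinitely many more examples among Kanenobu's knots \cite{kanenobu}, using Heegaard Floer correction terms and Turaev torsion. Qazaqzeh and Chbili \cite{qc} gave a shorter route to such examples, by way of the inequality $\deg Q_L<\det(L)$ and Kanenobu's formula for the $Q$-polynomials of his knots.\footnote{This inequality rests on a lemma comparing $\deg Q$ for a link and for its resolutions at an arbitrary crossing. The induction in the arXiv version of \cite{qc} appears to need that switching this particular crossing brings the diagram closer to an unlink. We make no use of it.} In both later arguments, thinness is inherited from the computer calculation for $11n50$.

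Our argument runs as follows. Starting from a QA link, keep taking the $0$-resolution until the unknot appears. Each step lowers the top value of $j-3i$ on Khovanov homology by at least one, and lowers the dimension of $H_1$ of the branched double-cover by at most one. So the first number is at least the second. For one of Kanenobu's knots, the first is at most $1$ and the second is $2$. That knot is thin because twisting two bands turns it into a QA knot. Every calculation is done by hand. Apart from classical facts, the definition of Khovanov homology, and (1)--(3), we quote just one result, which serves only to check that $\HFK$ is thin.

\begin{thm}[Hedden--Watson {\cite[Theorem 1(i)]{hw}}]\label{thm: hw}
If a non-trivial knot is a band sum of the two components of an unlink, then adding full twists to the band does not change the bigraded group $\HFK$.
\end{thm}

Several of the ingredients are borrowed. Descending one branch of a resolution tree is how Ozsv\'ath and Szab\'o build their definite filling \cite{os}. The splitting of the skein sequence for QA links is implicit in \cite{mo}, and the resulting lack of cancellation in the Jones polynomial is exploited in \cite{cq}. Bounding a number of band moves by the homology of a branched cover is classical; see \cite{hnt}. The idea that Kanenobu's knots share their homology groups is Watson's (\cite{watson}, \cite[Section 3.3]{greene}), and Lemma \ref{l: twist} is a weak form of \cite[Theorems 7 and 9]{gw}. Lemma \ref{l: qa} is asserted in \cite[Section 3.3]{greene}. We prove both of these lemmas below. What we have not seen before is Lemma \ref{l: key} and its application.

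Section \ref{s: main} proves Theorem \ref{thm: main}. Section \ref{s: discussion}, which is not needed for the proof, restates the obstruction in terms of the Jones polynomial and recovers the example $11n50$. We do not revisit the classification of QA pretzel links, which is the other result of \cite{greene}.

\section{Proof of the main result.}\label{s: main}

\subsection{The obstruction.}

Let $D$ be a diagram with $n_+$ positive and $n_-$ negative crossings, and let $C(D)$ be its reduced Khovanov complex, ordinary or odd. A generator of internal degree $d$, at a vertex of the cube of resolutions with $h$ $1$-resolutions, has gradings
\[ i=h-n_-, \qquad j=d+h+n_+-2n_-. \]
Resolving one crossing gives the skein sequence of complexes
\begin{equation}\label{e: skein}
0\to C(D_1)\to C(D)\to C(D_0)\to 0 .
\end{equation}
The combination $j-3i=d-2h+(n_++n_-)$ does not involve the orientation. Since $D_0$ has one crossing fewer than $D$, the map $C(D)\to C(D_0)$ lowers $j-3i$ by exactly $1$.

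Write $\Sigma(L)$ for the branched double-cover of $L$. Fix a field $k$, and set
\[ m(L)=\max\{\, j-3i \;:\; \Kh^{i,j}(L;\Z/2\Z)\neq 0\,\}, \qquad r(L)=\dim_k H_1(\Sigma(L);k). \]

\begin{lem}\label{l: key}
If $L$ is QA, then $m(L)\geq r(L)$.
\end{lem}

\begin{proof}
Both numbers vanish for the unknot. Otherwise, take $L_0$ and $L_1$ as in Definition \ref{def: qa}, and assume by induction that $m(L_0)\geq r(L_0)$.

By fact (1), the dimension of $\Kh(L;\Z/2\Z)$ is the sum of those for $L_0$ and $L_1$. Hence the connecting map of \eqref{e: skein} vanishes, and $\Kh(L;\Z/2\Z)\to\Kh(L_0;\Z/2\Z)$ is onto. This map lowers $j-3i$ by $1$, so
\begin{equation}\label{e: step}
m(L)\geq m(L_0)+1 .
\end{equation}
The links $L$ and $L_0$ agree outside a ball, and in either case the branched double-cover of this ball is a solid torus. Thus $\Sigma(L)$ and $\Sigma(L_0)$ are Dehn fillings of one manifold $N$, and the first homology of each is a quotient of $H_1(N;k)$ by a single element. Therefore $r(L)\leq r(L_0)+1\leq m(L_0)+1\leq m(L)$.
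\end{proof}

\subsection{The knots.}

We specify link diagrams by their signed Tait graphs in $S^2$. At a positive edge, the $0$-resolution contracts the edge and the $1$-resolution deletes it; at a negative edge the roles are exchanged. An edge of {\em weight} $w$ stands for a bundle of $|w|$ parallel edges with the sign of $w$. Reidemeister I and II moves allow us to remove a loop that bounds a face, to cancel adjacent parallel edges of opposite signs, and to contract both edges at a vertex of degree two when they have opposite signs and lead to different vertices. The weighted Laplacian with one row and column removed is a Goeritz matrix. It presents $H_1(\Sigma(L))$, and its determinant is $\pm\det(L)$ \cite[Chapter 9]{lickorish}.

Let $G(p,q)$ be the wheel in Figure \ref{f: graphs}. Its spokes $ab$, $ac$, $ac'$, $ab'$ have weights $2,1,-1,-2$, and its rim edges $bc$, $cc'$, $c'b'$, $b'b$ have weights $1,q,-1,p$. Let $K(p,q)$ be the associated link. Up to conventions, these are Kanenobu's knots, and $G(p,q)$ is the graph used in \cite[Section 4.2]{gw}.

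\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95, v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,font=\small}, e/.style={fill=white,inner sep=1.5pt,font=\small}]
\begin{scope}
\node[v] (a) at (0,0) {$a$};
\node[v] (b) at (-1.5,1.4) {$b$};
\node[v] (c) at (-1.5,-1.4) {$c$};
\node[v] (bb) at (1.5,1.4) {$b'$};
\node[v] (cc) at (1.5,-1.4) {$c'$};
\draw (a) -- node[e] {$2$} (b);
\draw (a) -- node[e] {$1$} (c);
\draw (a) -- node[e] {$-2$} (bb);
\draw (a) -- node[e] {$-1$} (cc);
\draw (b) -- node[e] {$1$} (c);
\draw (bb) -- node[e] {$-1$} (cc);
\draw (b) -- node[e] {$p$} (bb);
\draw (c) -- node[e] {$q$} (cc);
\node at (0,-2.1) {$G(p,q)$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\node[v] (a) at (-0.4,0) {$a$};
\node[v] (b) at (-1.5,1.4) {$b$};
\node[v] (c) at (-1.5,-1.4) {$c$};
\node[v] (w) at (2,0) {$x$};
\draw (a) -- node[e] {$2$} (b);
\draw (a) -- node[e] {$1$} (c);
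\draw (b) -- node[e] {$1$} (c);
\draw (a) -- node[e,pos=0.35] {$-3$} (w);
\draw (b) -- node[e] {$1$} (w);
\draw (c) -- node[e] {$2$} (w);
\node at (0,-2.1) {$G_1$};
\end{scope}
\end{tikzpicture}
\caption{The graph $G(p,q)$, and the graph $G_1=G(1,2)/b'c'$.}\label{f: graphs}
\end{figure}

With respect to the vertices $b,c,b',c'$, the Goeritz matrix is
\[ M(p,q)=\begin{pmatrix} P+A & -P\\ -P & P-A\end{pmatrix}, \qquad A=\begin{pmatrix}3&-1\\-1&2\end{pmatrix},\quad P=\begin{pmatrix}p&0\\0&q\end{pmatrix}. \]
Add the second block row to the first, and then the first block column to the second. The result is block triangular with diagonal blocks $A$ and $-A$. So the determinant is $25$, and since this is odd, $K(p,q)$ is a knot.

\begin{lem}\label{l: band}
Add a positive edge to either of the bundles $bb'$, $cc'$ in $G(p,q)$, and contract it. The result represents the two-component unlink $U_2$.
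\end{lem}

\begin{proof}
The other edges of the bundle become loops, which we remove.

If the bundle is $bb'$, then $ab$ cancels $ab'$. Contract the two remaining edges at $a$. This turns the edges $cc'$ into loops, and once they are removed, $bc$ cancels $b'c'$.

If the bundle is $cc'$, then $ac$ cancels $ac'$. Contract the two remaining edges at $c=c'$. This turns the edges $bb'$ into loops, and once they are removed, $ab$ cancels $ab'$.

Either way, two isolated vertices remain.
\end{proof}

Thus each of the two twist regions is a band, with $p$ or $q$ half-twists, which expresses $K(p,q)$ as a band sum of the components of $U_2$. In particular, $K(p,q)$ is ribbon and has signature $0$.

\begin{lem}\label{l: qa}
The knot $K(1,2)$ is QA.
\end{lem}

\begin{proof}
Put $G=G(1,2)$, $G_1=G/b'c'$ as in Figure \ref{f: graphs}, and $G_2=G_1-bx$. Let $e$ be one of the two edges $cx$. We resolve three crossings in turn, reading the determinants from the Goeritz matrices:
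\[
\begin{array}{l|ll|l}
\text{graph} & \multicolumn{2}{l|}{\text{resolutions}} & \text{determinants}\\ \hline
G & G-b'c' & G_1 & 25=1+24\\
G_1 & G_1/bx & G_2 & 24=1+23\\
G_2 & G_2/e & G_2-e & 23=4+19
\end{array}
\]
It remains to see that the four terminal graphs represent QA links. A two-terminal graph built up by adding one edge at a time, in series or in parallel, represents a rational tangle. Each of the four graphs is a union of two such pieces:
\begin{itemize}
\item $G-b'c'$ splits at $a,b$ into $\{ab',bb',ab\}$ and $\{cc',ac',ac,bc\}$;
\item $G_2-e$ splits at $a,c$ into $\{ab,bc,ac\}$ and $\{ax,cx\}$;
\item $G_1/bx$ and $G_2/e$ reduce to triangles with weights $(3,1,-1)$ and $(2,1,-2)$, and these split into the first two sides and the third.
\end{itemize}
So each represents the unknot or a two-bridge link of non-zero determinant. Such links are non-split and alternating, hence QA \cite[Lemma 3.2]{os}.
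\end{proof}

\begin{lem}\label{l: twist}
Let $H$ denote $\Kh$ or $\Kh'$, with coefficients in a field.
\begin{enumerate}
\item[(a)] For $(i,j)\neq(0,0)$, the group $H^{i,j}(K(p,q))$ depends only on $p+q$.
\item[(b)] If $p+q\geq0$, then $H^{i,j}(K(p,q))=0$ for $i<\min\{0,\,p+q-4\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=K(p,q)$, and let $K^+$ be either $K(p+1,q)$ or $K(p,q+1)$. Draw $K^+$ by adding a positive edge to $G(p,q)$, and resolve the new crossing. Then $D_1$ represents $K$, and $D_0$ represents $U_2$ by Lemma \ref{l: band}. As $D_0$ has two components, it is the oriented resolution, so the crossing is positive. We orient $D_1$ by reversing one component of $D_0$. The linking number of $U_2$ is zero, so this does not change $n_+$ or $n_-$. Hence \eqref{e: skein} yields the exact sequence
\[ H^{i-1,j-1}(U_2)\to H^{i-1,j-2}(K)\to H^{i,j}(K^+)\to H^{i,j-1}(U_2). \]
Since $H(U_2)$ lies in bidegrees $(0,\pm1)$, we obtain
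\begin{equation}\label{e: shift}
H^{i,j}(K^+)\cong H^{i-1,j-2}(K) \quad\text{unless } (i,j)\in\{0,1\}\times\{0,2\}.
\end{equation}

Compare each of $K(p,q)$ and $K(p-1,q+1)$ with $K(p-1,q)$ using \eqref{e: shift}. We find that their groups agree outside $\{0,1\}\times\{0,2\}$. Comparing them instead with $K(p,q+1)$, we find that their groups agree outside $\{-1,0\}\times\{-2,0\}$. These two sets meet only in $(0,0)$, which proves (a).

If $i<0$ and $n=p+q\geq0$, then (a) and \eqref{e: shift} give $H^{i,j}(K(p,q))\cong H^{i-n,j-2n}(K(0,0))$. The graph $G(0,0)$ describes the connected sum of a four-crossing diagram with its mirror image. This diagram has $n_-=4$, so its complex vanishes in homological degrees below $-4$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We take $K=K(-1,4)$.

First we check that $K$ is homologically thin. It differs from the QA knot $K(1,2)$ by one full twist in each band, so $\HFK(K)$ is thin by Theorem \ref{thm: hw} and fact (3). By facts (1) and (2), both Khovanov homologies of $K(1,2)$ are thin. They lie on the diagonal $j=2i$, because the signature vanishes and the two theories agree mod $2$ \cite{ors}. This diagonal contains $(0,0)$, so Lemma \ref{l: twist}(a) shows that both Khovanov homologies of $K$ lie on it too, over every field. Torsion in bidegree $(i,j)$ of an integral group would produce homology in both $(i,j)$ and $(i-1,j)$ modulo some prime. Hence the integral groups are free and lie on $j=2i$.

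Now we check that $K$ is not QA. By Lemma \ref{l: twist}(b), its Khovanov homology lies in degrees $i\geq-1$. On the diagonal we have $j-3i=-i$, so $m(K)\leq 1$. On the other hand, the rows $R_1,\dots,R_4$ of
\[ M(-1,4)=\begin{pmatrix} 2&-1&1&0\\ -1&6&0&-4\\ 1&0&-4&1\\ 0&-4&1&2 \end{pmatrix} \]
satisfy $R_3\equiv R_1+R_2$ and $R_4\equiv R_1+2R_2 \pmod 5$. So $r(K)\geq 2$ for $k=\Z/5\Z$, and Lemma \ref{l: key} shows that $K$ is not QA.
\end{proof}

\section{Discussion.}\label{s: discussion}

\subsection{The obstruction and the Jones polynomial.}

On the diagonal $j=2i-\sigma$ we have $j-3i=-j/2-3\sigma/2$, and $j/2$ is the exponent of $t$ in the Jones polynomial $V_L(t)$. Thin homology permits no cancellation in $V_L$. Applying Lemma \ref{l: key} to a QA link $L$ and to its mirror therefore gives
\[ \min\deg V_L+r(L)\;\leq\;-\tfrac32\,\sigma(L)\;\leq\;\max\deg V_L-r(L). \]
Thus the obstruction can be tested from the Jones polynomial and a Goeritz matrix, together with the signature.

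\subsection{Further examples.}

Inequality \eqref{e: step} shows that $m(L)\geq1$ for every QA link other than the unknot. If $K(p,q)$ were QA with $p+q\geq4$, then fact (1) and Lemma \ref{l: twist}(b) would give $m\leq0$. Since $K(-p,-q)$ is the mirror of $K(p,q)$, it follows that $K(p,q)$ is never QA when $|p+q|\geq 4$. In the borderline case, the linking form gives a little more than the dimension of $H_1$.

\begin{prop}\label{p: more}
If $p\equiv 0$, $3$, or $4\pmod 5$, then $K(p,3-p)$ is not QA.
\end{prop}

\begin{proof}
Suppose that $K=K(p,3-p)$ is QA. Then $m(K)\leq1$ as before. If $p\equiv4 \pmod 5$, then $M(p,3-p)\equiv M(-1,4)\pmod 5$, and Lemma \ref{l: key} gives a contradiction.

In the other cases, \eqref{e: step} shows that the QA resolution $K_0$ has $m(K_0)\leq0$, so it is the unknot. Then $\Sigma(K)$ is an integer surgery on a knot in $S^3$. Hence $H_1(\Sigma(K))$ is cyclic of order $25$, with a generator of self-linking $\pm1/25$, and every self-linking number has the form $\pm s^2/25$ mod $1$, with $s\in\Z$. But the linking form is presented by $\pm M(p,3-p)^{-1}$, and the top-left entry of this inverse is $(7-3p)/25$. For $p\equiv0,3\pmod 5$, the numerator is $\pm2$ mod $5$, and neither $2$ nor $-2$ is a square mod $5$.
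\end{proof}

For odd $p$, the knots in Proposition \ref{p: more} are homologically thin, exactly as in the proof of Theorem \ref{thm: main}. The graph $G(3,0)$ is a cycle of three rational tangles with fractions $2/5$, $1/3$, $-2/5$, so $K(3,0)$ is Greene's knot $11n50$ up to mirroring. The proposition also covers every member of the Greene--Watson family $K_{-10n,10n+3}$, which \cite{gw} treats for large $n$.

\subsection{A question.}

Greene speculated that $K(1,2)=K(2,1)$ is the only QA knot with $p+q=3$ \cite[Section 3.3]{greene}. The argument above leaves the residues $p\equiv1,2\pmod5$ undecided. A QA knot among these must have a crossing whose resolutions are the unknot and a QA link of determinant $24$. Does this condition force $p\in\{1,2\}$?

\begin{thebibliography}{99}

\bibitem{cq} N. Chbili and K. Qazaqzeh, {\em On the Jones polynomial of quasi-alternating links}, arXiv:1810.11773.

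\bibitem{greene} J. Greene, {\em Homologically thin, non-quasi-alternating links}, Math. Res. Lett. {\bf 17} (2010), 39--49.

\bibitem{gw} J. E. Greene and L. Watson, {\em Turaev torsion, definite 4-manifolds, and quasi-alternating knots}, Bull. Lond. Math. Soc. {\bf 45} (2013), 962--972; arXiv:1106.5559.

\bibitem{hw} M. Hedden and L. Watson, {\em On the geography and botany of knot Floer homology}, Selecta Math. (N.S.) {\bf 24} (2018), 997--1037; arXiv:1404.6913.

\bibitem{hnt} J. Hoste, Y. Nakanishi, and K. Taniyama, {\em Unknotting operations involving trivial tangles}, Osaka J. Math. {\bf 27} (1990), 555--566.

\bibitem{kanenobu} T. Kanenobu, {\em Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. {\bf 97} (1986), 158--162.

\bibitem{lickorish} W. B. R. Lickorish, {\em An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

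\bibitem{mo} C. Manolescu and P. Ozsv\'ath, {\em On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007, 60--81; arXiv:0708.3249.

\bibitem{ors} P. Ozsv\'ath, J. Rasmussen, and Z. Szab\'o, {\em Odd Khovanov homology}, Algebr. Geom. Topol. {\bf 13} (2013), 1465--1488; arXiv:0710.4300.

\bibitem{os} P. Ozsv\'ath and Z. Szab\'o, {\em On the Heegaard Floer homology of branched double-covers}, Adv. Math. {\bf 194} (2005), 1--33.

\bibitem{qc} K. Qazaqzeh and N. Chbili, {\em A new obstruction of quasialternating links}, Algebr. Geom. Topol. {\bf 15} (2015), 1847--1862; arXiv:1406.0279.

\bibitem{watson} L. Watson, {\em Knots with identical Khovanov homology}, Algebr. Geom. Topol. {\bf 7} (2007), 1389--1407.

\end{thebibliography}

\end{document}
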